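# A mixing proof of the duality for down-side risk

Claude

*Autonomous unpublished manuscript*

Hata, Nagai and Sheu showed that, in a linear Gaussian factor model, the optimal decay rate of the probability of missing a target growth rate is the Legendre transform of the value of a risk-sensitive portfolio problem. We give a short proof under the same hypotheses. The lower bound comes from one pointwise inequality, applied to the average of an arbitrary portfolio and two utility-optimal ones. This step works for any convex set of terminal wealths, and it also yields the convexity of the risk-sensitive value.

## 1. Introduction.

An investor with wealth $X_T^\pi$ and target growth rate $k$ may choose the strategy $\pi$ so as to minimize the down-side risk

$$\mathbb P(X_T^\pi\le e^{kT}).\tag{1.1}$$

A more tractable task is to minimize

$$\mathbb E(X_T^\pi)^\gamma,\qquad\gamma<0,\tag{1.2}$$

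which is the risk-sensitive problem studied in [1, 5, 9]. Large deviation criteria for portfolio choice were put forward by Stutzer [16], and Pham [12] solved the up-side counterpart of (1.1) by duality. Write $\Pi(k)$ and $\chi(\gamma)$ for the exponential rates, as $T\to\infty$, of the optimal values of (1.1) and (1.2). The main theorem of Hata, Nagai and Sheu [7] is the relation

$$\Pi(k)=\inf_{\gamma<0}\{\chi(\gamma)-\gamma k\}\tag{1.3}$$

for linear Gaussian models, together with a nearly optimal strategy and a description of the range of $k$.

Markov's inequality gives "$\le$" in (1.3). The difficulty is the opposite inequality, which must hold uniformly over all strategies. In [7] it is obtained by changing measure, deriving Poisson equations from the ergodic Bellman equation, and estimating five events under the new measure. Convexity of $\chi$ requires a second differentiation of that equation, and the identity $\chi'(-\infty)=r$, where $r$ is the interest rate, requires a stability analysis of a degenerate Riccati equation. Nagai [11] extended this approach to nonlinear models. Puhalskii and Stutzer [15] and Puhalskii [14] proceed instead through large deviation theory for the factor process. The results of [11, 15] assume nondegeneracy conditions that are not imposed in [7]. Pham's survey [13, Theorem 3.2] states an abstract infinite horizon version of (1.3), and refers to [11] for the proof.

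Our proof rests on the following idea. Given any strategy, put a third of the capital in it, and a third in each of the optimal strategies of (1.2) for $\gamma-\delta$ and $\gamma+\delta$. The $\gamma$th moment of the resulting wealth cannot be smaller than the optimal one. The two added portfolios prevent growth rates away from $\chi'(\gamma)$ from contributing to this moment. So the mixture must grow at a rate near $\chi'(\gamma)$ with sufficient probability, and whenever it does, the given strategy grows no faster. This is Lemma 3.1, which replaces the change of measure and all the accompanying estimates. Convexity of $\chi$ follows from the lemma, and $\chi'(-\infty)=r$ then follows because $\chi(\gamma)-\gamma r$ is bounded.

The ingredients of this lemma have precedents. Comparing the moments at $\gamma$ and $\gamma\pm\delta$ is the device behind the Gärtner–Ellis theorem [4, Theorem 2.3.6], and it is used in [12]. That a mixture does as well as each of its components on the exponential scale underlies Cover's universal portfolios [2] and the universal distributions used for error exponents by Tomamichel and Hayashi [17]. Closest to our argument, Pham [13] takes convex combinations of wealth processes to prove that the risk-sensitive value is convex. To our knowledge, mixing has not been used before to prove the lower bound in (1.3).

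Section 2 describes the model and states the theorem, along with four propositions on problem (1.2). Section 3 proves the theorem, and Section 4 proves the propositions. No result of [7] or [9] is assumed. Beyond standard calculus and stochastic calculus, we use only the classical convergence theorem for the Riccati equation of the linear regulator, which [7] also uses.

## 2. The problem and main results.

### 2.1. *Down-side risk problem.*

Let $W$ be an $(n+m)$-dimensional Brownian motion on a filtered probability space. The bank account $S^0$, the stocks $S^1,\dots,S^m$ and the $\mathbb R^n$-valued factor $Y$ satisfy

$$
\begin{aligned}
dS^0_t&=rS^0_t\,dt,\qquad dS^i_t=S^i_t\{(a+AY_t)\,dt+\Sigma\,dW_t\}^i,\\
dY_t&=(b+BY_t)\,dt+\Lambda\,dW_t,\qquad Y_0=y_0,
\end{aligned}\tag{2.1}
$$

with constant coefficients and $r\ge0$. We write $^*$ for transposition and $\mathbf 1=(1,\dots,1)^*$. A matrix is *stable* if its eigenvalues have negative real parts. The hypotheses, in force throughout, are those of [7]:

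(A1) $\Sigma\Sigma^*>0$;

(A2) $G:=B-\Lambda\Sigma^*(\Sigma\Sigma^*)^{-1}A$ is stable.

Define the market price of risk and the orthogonal projection onto the range of $\Sigma^*$ by

$$\theta(y)=\theta_0+\Theta y:=\Sigma^*(\Sigma\Sigma^*)^{-1}(a-r\mathbf 1+Ay),\qquad J:=\Sigma^*(\Sigma\Sigma^*)^{-1}\Sigma.\tag{2.2}$$

Thus $J\theta=\theta$ and $G=B-\Lambda\Theta$.

Let $\mathcal S_T$ be the set of progressively measurable $\mathbb R^m$-valued processes $\pi$ with $\int_0^T|\pi_t|^2dt<\infty$ a.s. The investor holds the fraction $\pi^i_t$ of the wealth in stock $i$. With $\sigma_t=\Sigma^*\pi_t$ and initial capital $x>0$, the wealth satisfies

$$d\log X^\pi_t=\big(r+\sigma_t\cdot\theta(Y_t)-\tfrac12|\sigma_t|^2\big)dt+\sigma_t\cdot dW_t,\qquad X_0^\pi=x.\tag{2.3}$$

A process $w$ has *linear growth* if $|w_t|\le c(1+|Y_t|)$ on $[0,T]$ for some constant $c$. The class of admissible strategies may be any $\mathcal A_T\subset\mathcal S_T$ that contains all strategies of linear growth. This includes the class used in [7] (Remark 4.1). We study

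$$\rho_T(k):=\inf_{\pi\in\mathcal A_T}\mathbb P(X^\pi_T\le e^{kT}),\qquad\Pi(k):=\limsup_{T\to\infty}\frac1T\log\rho_T(k).\tag{2.4}$$

We write $\mathcal E_t(w)=\exp(\int_0^tw\cdot dW-\frac12\int_0^t|w|^2ds)$. This is a positive local martingale, so $\mathbb E\,\mathcal E_T(w)\le1$.

### 2.2. *Portfolio optimization problem.*

For $\gamma<0$, put

$$V_T(\gamma):=\inf_{\pi\in\mathcal S_T}\mathbb E(X^\pi_T)^\gamma,\qquad\mu:=\frac{\gamma}{1-\gamma}\in(-1,0).\tag{2.5}$$

Let $\mathcal Lf=\frac12\operatorname{tr}(\Lambda\Lambda^*D^2f)+(b+By)\cdot Df$ be the generator of $Y$. The Bellman operator of this problem is

$$\mathcal H_\gamma f:=\mathcal Lf+\tfrac12|\Lambda^*Df|^2+\tfrac\mu2|\theta+J\Lambda^*Df|^2+\gamma r.\tag{2.6}$$

For $f(y)=\frac12y^*Py+q^*y+h$ with $P$ symmetric, expanding the squares gives

$$\mathcal H_\gamma f=\tfrac12y^*R_\gamma(P)y+\big(F_\gamma(P)^*q+g_\gamma(P)\big)^*y+e_\gamma(P,q),\tag{2.7}$$

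where, with $K=B+\mu\Lambda\Theta$ and $M=I+\mu J>0$,

$$
\begin{aligned}
R_\gamma(P)&=K^*P+PK+P\Lambda M\Lambda^*P+\mu\Theta^*\Theta,\\
F_\gamma(P)&=K+\Lambda M\Lambda^*P,\\
g_\gamma(P)&=Pb+\mu(\Theta^*+P\Lambda)\theta_0,\\
e_\gamma(P,q)&=\tfrac12\operatorname{tr}(\Lambda\Lambda^*P)+b^*q+\tfrac12|\Lambda^*q|^2+\tfrac\mu2|\theta_0+J\Lambda^*q|^2+\gamma r.
\end{aligned}\tag{2.8}
$$

Let $\tau$ denote the time remaining. The function $v(\tau,y)=\frac12y^*P(\tau)y+q(\tau)^*y+h(\tau)$ solves $\partial_\tau v=\mathcal H_\gamma v$, $v(0,\cdot)=0$, provided that

$$\dot P=R_\gamma(P),\qquad\dot q=F_\gamma(P)^*q+g_\gamma(P),\qquad\dot h=e_\gamma(P,q),\tag{2.9}$$

with zero initial values. The associated strategy is

$$\hat\pi^{\gamma,T}_t:=\frac1{1-\gamma}(\Sigma\Sigma^*)^{-1}\big[a-r\mathbf 1+AY_t+\Sigma\Lambda^*Dv(T-t,Y_t)\big].\tag{2.10}$$

With $\tau=T-t$, these are equations (2.27)–(2.30) and (2.32) of [7].

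### 2.3. *Main results.*

The first two propositions are due to Kuroda and Nagai [9]. We include short proofs so that the argument is complete.

**Proposition 2.1.** *For $\gamma<0$, the system (2.9) has a solution on $[0,\infty)$. The strategy $\hat\pi^{\gamma,T}$ has linear growth and attains the infimum in (2.5), and $V_T(\gamma)=x^\gamma e^{v(T,y_0)}$.*

**Proposition 2.2.** *For $\gamma<0$, there is exactly one symmetric matrix $\bar P=\bar P(\gamma)$ such that $R_\gamma(\bar P)=0$ and $F_\gamma(\bar P)$ is stable. Put*

$$\bar q:=-\big(F_\gamma(\bar P)^*\big)^{-1}g_\gamma(\bar P),\qquad\chi(\gamma):=e_\gamma(\bar P,\bar q).\tag{2.11}$$

*Then $(P(\tau),q(\tau))\to(\bar P,\bar q)$ as $\tau\to\infty$, and*

$$\lim_{T\to\infty}\frac1T\log V_T(\gamma)=\chi(\gamma).\tag{2.12}$$

This $\chi$ is the function defined in [7, (2.37)]. By (2.7), the function $\xi_\gamma(y)=\frac12y^*\bar Py+\bar q^*y$ solves the ergodic Bellman equation

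$$\mathcal H_\gamma\xi_\gamma=\chi(\gamma).\tag{2.13}$$

**Proposition 2.3.** *The functions $\bar P$, $\bar q$ and $\chi$ are real analytic on $(-\infty,0)$. If $B$ is stable, then $\chi(0-)=0$ and*

$$\frac{d\bar P}{d\gamma}(0-)=\int_0^\infty e^{sB^*}A^*(\Sigma\Sigma^*)^{-1}Ae^{sB}\,ds,\tag{2.14}$$

$$\chi'(0-)=r+\frac12\operatorname{tr}\Big(\Lambda\Lambda^*\frac{d\bar P}{d\gamma}(0-)\Big)+\frac12\big|(\Sigma\Sigma^*)^{-1/2}\big(AB^{-1}b-(a-r\mathbf 1)\big)\big|^2.\tag{2.15}$$

**Proposition 2.4.** *There is a constant $\kappa$ such that $\gamma r-\kappa\le\chi(\gamma)\le\gamma r$ for all $\gamma<0$.*

The following statement is Theorem 2.1 of [7], with the small differences explained in Remark 2.1.

**Theorem 2.1.** *Assume (A1) and (A2). Then $\chi$ is convex, $\chi'(-\infty)=r$, and the following hold.*

(i) *For every $k\ne r$, the upper limit in (2.4) is a limit, and*

$$\Pi(k)=\inf_{\gamma<0}\{\chi(\gamma)-\gamma k\}.\tag{2.16}$$

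*For $k<r$, both sides equal $-\infty$.*

(ii) *If $r<k<\chi'(0-)$, there is a unique $\gamma(k)<0$ with $\chi'(\gamma(k))=k$. The strategy $\hat\pi=\hat\pi^{\gamma(k),T}$ is nearly optimal, in the sense that*

$$\lim_{T\to\infty}\frac1T\log\mathbb P(X_T^{\hat\pi}\le e^{kT})=\Pi(k).$$

(iii) *If $B$ is stable, then $\chi(0-)=0$, formulas (2.14) and (2.15) hold, and the right side of (2.16) vanishes for all $k\ge\chi'(0-)$. Hence $\Pi(k)=0$ for every such $k$ other than $r$.*

**Remark 2.1.** Part (i) also covers $k\ge\chi'(0-)$ when $B$ is not stable, a case not treated in [7]. The restriction $k\ne r$ in (iii) is absent from [7]. It matters only in the degenerate case $k=\chi'(0-)=r$, which occurs for example when $A=0$ and $a=r\mathbf 1$. In that case the assertion $\Pi(r)=0$ is true for $x<1$ and false for $x\ge1$. Both facts are proved in Remark 3.1.

## 3. Proof of Theorem 2.1.

The key lemma makes no reference to the market model.

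**Lemma 3.1.** *For each $T>0$, let $\mathcal C_T$ be a convex set of strictly positive random variables, and put $V_T(\gamma)=\inf_{X\in\mathcal C_T}\mathbb EX^\gamma$. Suppose that $T^{-1}\log V_T(\gamma)$ has a finite limit $\chi(\gamma)$ for every $\gamma<0$. If $\chi$ is differentiable at a point $\gamma<0$ and $k>\chi'(\gamma)$, then*

$$\liminf_{T\to\infty}\frac1T\log\inf_{X\in\mathcal C_T}\mathbb P(X\le e^{kT})\ge\chi(\gamma)-\gamma\chi'(\gamma).$$

*Proof.* Fix $j<\chi'(\gamma)$. Since $j<\chi'(\gamma)<k$, we can choose $\delta\in(0,-\gamma)$ so small that

$$\chi(\gamma-\delta)+\delta j<\chi(\gamma),\qquad\chi(\gamma+\delta)-\delta k<\chi(\gamma).\tag{3.1}$$

For any $X,X_-,X_+\in\mathcal C_T$, the sum $Z=X+X_-+X_+$ satisfies

$$Z^\gamma\le e^{\delta jT}X_-^{\gamma-\delta}+e^{-\delta kT}X_+^{\gamma+\delta}+e^{\gamma jT}1_{\{X\le e^{kT}\}}.\tag{3.2}$$

Indeed, $Z$ exceeds each summand, and $\gamma$ and $\gamma\pm\delta$ are negative. There are three cases.

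- If $Z\le e^{jT}$, then $Z^\gamma=Z^\delta Z^{\gamma-\delta}$ is at most the first term.
- If $Z>e^{kT}$, then $Z^\gamma=Z^{-\delta}Z^{\gamma+\delta}$ is at most the second term.
- Otherwise $Z^\gamma\le e^{\gamma jT}$ and $X\le Z\le e^{kT}$, so $Z^\gamma$ is at most the third term.

By convexity, $Z/3\in\mathcal C_T$, so $\mathbb EZ^\gamma\ge3^\gamma V_T(\gamma)$. Take expectations in (3.2), and then infima over $X_-$, $X_+$ and $X$:

$$3^\gamma V_T(\gamma)\le e^{\delta jT}V_T(\gamma-\delta)+e^{-\delta kT}V_T(\gamma+\delta)+e^{\gamma jT}\inf_{X\in\mathcal C_T}\mathbb P(X\le e^{kT}).$$

By (3.1), the first two terms on the right are $o(V_T(\gamma))$. The lower limit in the lemma is therefore at least $\chi(\gamma)-\gamma j$. Let $j\uparrow\chi'(\gamma)$. ∎

*Proof of Theorem 2.1.* The set $\mathcal C_T=\{X_T^\pi:\pi\in\mathcal S_T\}$ is convex. To see this, note that the wealth equation

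$$dX=rX\,dt+(X\pi)^*\{(a-r\mathbf 1+AY)\,dt+\Sigma\,dW\}$$

is linear in $(X,X\pi)$. For $0\le s\le1$, the process $X=sX^{\pi^1}+(1-s)X^{\pi^2}$ is thus the wealth of the strategy $\pi=(sX^{\pi^1}\pi^1+(1-s)X^{\pi^2}\pi^2)/X$. This strategy lies in $\mathcal S_T$ because $|\pi|\le|\pi^1|+|\pi^2|$.

Put $\underline\Pi(k)=\liminf_{T\to\infty}T^{-1}\log\rho_T(k)$, and let $\hat\chi(k)$ be the right side of (2.16). Since $\mathcal A_T\subset\mathcal S_T$, Lemma 3.1 and Propositions 2.2 and 2.3 give

$$\underline\Pi(k)\ge\chi(\gamma)-\gamma\chi'(\gamma)\qquad\text{whenever }\gamma<0\text{ and }k>\chi'(\gamma).\tag{3.3}$$

In the other direction, Proposition 2.1 and Markov's inequality give, for every $\gamma<0$,

$$\rho_T(k)\le\mathbb P\big(X_T^{\hat\pi^{\gamma,T}}\le e^{kT}\big)\le e^{-\gamma kT}V_T(\gamma).\tag{3.4}$$

Hence $\Pi(k)\le\hat\chi(k)$ for all $k$.

*Shape of $\chi$.* These two bounds show that $\chi(\gamma)-\gamma\chi'(\gamma)\le\chi(\gamma_1)-\gamma_1k$ for all $\gamma,\gamma_1<0$ and $k>\chi'(\gamma)$. Letting $k\downarrow\chi'(\gamma)$, we find that $\chi$ lies above each of its tangents, so it is convex. By Proposition 2.4, the convex function $\chi(\gamma)-\gamma r$ is bounded, so its derivative tends to $0$ at $-\infty$. Thus $\chi'(-\infty)=r$ and $\chi'\ge r$.

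*Part* (i). If $k<r$, then $\chi(\gamma)-\gamma k\le\gamma(r-k)\to-\infty$ as $\gamma\to-\infty$. Hence $\Pi(k)=\hat\chi(k)=-\infty$.

If $k>r$, put $\gamma_k=\sup\{\gamma<0:\chi'(\gamma)<k\}\in(-\infty,0]$. For $\gamma<\gamma_k$, (3.3) gives

$$\underline\Pi(k)\ge\chi(\gamma)-\gamma\chi'(\gamma)\ge\hat\chi(k)+\gamma\,(k-\chi'(\gamma)).$$

The last term tends to $0$ as $\gamma\uparrow\gamma_k$. When $\gamma_k<0$ this is because $\chi'(\gamma_k)=k$, and when $\gamma_k=0$ it is because $r\le\chi'<k$. So $\underline\Pi(k)\ge\hat\chi(k)\ge\Pi(k)$.

*Part* (ii). Here $\chi'$ is analytic, nondecreasing and nonconstant, so it is strictly increasing. It therefore takes the value $k$ at a single point $\gamma(k)$, and this point minimizes $\chi(\gamma)-\gamma k$. For $\gamma=\gamma(k)$, both outer terms in (3.4) have exponential rate $\Pi(k)$, and hence so does the middle term.

*Part* (iii). The formulas are those of Proposition 2.3. For $k\ge\chi'(0-)$, the function $\chi(\gamma)-\gamma k$ is nonincreasing, so $\hat\chi(k)=\chi(0-)=0$. ∎

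**Remark 3.1.** We settle the degenerate case of Remark 2.1, in which $B$ is stable and $k=\chi'(0-)=r$.

Suppose $x\ge1$. Hold a constant $\pi\ne0$ until $e^{-rt}X_t^\pi$ reaches $x+\varepsilon$, and hold only the bank account afterwards. By (2.3) and the law of the iterated logarithm at $t=0$, this level is reached before $T$ with probability tending to $1$ as $\varepsilon\downarrow0$. Hence $\rho_T(r)=0$ and $\Pi(r)=-\infty$.

Suppose $x<1$. By (2.14) and (2.15), $\Theta e^{sB}\Lambda=0$ for all $s\ge0$, and $\theta(-B^{-1}b)=0$. So $\theta(Y_t)=\Theta e^{tB}(y_0+B^{-1}b)$ is deterministic and square integrable on $[0,\infty)$. Therefore $N_T=\mathcal E_T(-\theta(Y))$ has mean $1$ and a second moment bounded in $T$. By (2.3), $N_TX_T^\pi=xe^{rT}\mathcal E_T(\sigma-\theta(Y))$, whence $\mathbb E[N_T;X_T^\pi>e^{rT}]\le x$. The Cauchy–Schwarz inequality gives $(1-x)^2\le\mathbb E[N_T^2]\,\rho_T(r)$, and so $\Pi(r)=0$.

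## 4. Proofs of the propositions.

We use the following classical result on the linear regulator; see [18] and [10, Theorem 3.7].

**Theorem 4.1.** *Let $K,L,C$ be real matrices such that $K-LU_1$ and $K-U_2C$ are stable for some matrices $U_1,U_2$. Then the solution of*

$$\dot Q=K^*Q+QK-QLL^*Q+C^*C,\qquad Q(0)=0,$$

*exists on $[0,\infty)$. As $\tau\to\infty$, it converges to a symmetric matrix $\bar Q\ge0$ at which the right side vanishes, and $K-LL^*\bar Q$ is stable.*

The first equation in (2.9) has this form, with $Q=-P$, $L=\Lambda M^{1/2}$ and $C=\sqrt{-\mu}\,\Theta$. Both hypotheses follow from (A2). Indeed, $G=K-(1+\mu)\Lambda\Theta$, so we may take $U_1=(1+\mu)M^{-1/2}\Theta$ and $U_2=(1+\mu)(-\mu)^{-1/2}\Lambda$.

### 4.1. *Finite time horizon.*

**Lemma 4.1.** *If $w$ is progressively measurable and has linear growth, then $\mathbb E\,\mathcal E_T(w)=1$.*

*Proof.* The variables $Y_t$, $t\le T$, are Gaussian with bounded means and covariances. Hence $\sup_{t\le T}\mathbb E\exp(\varepsilon|w_t|^2)<\infty$ for some $\varepsilon>0$. By Jensen's inequality, $\mathbb E\exp(\frac12\int_I|w_t|^2dt)<\infty$ for every interval $I\subset[0,T]$ of length at most $\varepsilon$. Novikov's condition on each interval of a finite partition suffices for the claim [8, Corollary 3.5.14]. ∎

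**Remark 4.1.** In [7], a strategy $\pi$ is admissible if $\mathbb E\,\mathcal E_T(w)=1$ for $w_t=\Lambda^*Dv(T-t,Y_t)+\gamma\Sigma^*\pi_t$. By Lemma 4.1, every strategy of linear growth is admissible in this sense, for every $\gamma<0$.

*Proof of Proposition 2.1.* Theorem 4.1 gives $P$ on $[0,\infty)$. Then $q$ solves a linear equation and $h$ is an integral. Since $Dv$ is affine in $y$, the strategy $\hat\pi=\hat\pi^{\gamma,T}$ has linear growth.

We verify optimality by the usual martingale duality argument (compare [6]). Write $\hat X=X^{\hat\pi}$ and $\theta=\theta(Y_t)$, and put

$$p=\Lambda^*Dv(T-t,Y_t),\qquad\hat\sigma=\Sigma^*\hat\pi=\frac{\theta+Jp}{1-\gamma},\qquad u=p+\gamma\hat\sigma.$$

Then $\theta+Ju=\hat\sigma$. Consequently,

$$\sigma\cdot\theta=\sigma\cdot(\hat\sigma-u)\qquad\text{for all }\sigma\text{ in the range of }\Sigma^*.\tag{4.1}$$

Apply Itô's formula to $\gamma\log\hat X_t+v(T-t,Y_t)$, using (2.3), (4.1) and $\partial_\tau v=\mathcal H_\gamma v$. The martingale part is $u\cdot dW$, and the drift is

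$$\gamma\hat\sigma\cdot(\hat\sigma-u)-\tfrac\gamma2|\hat\sigma|^2-\tfrac12|u-\gamma\hat\sigma|^2-\tfrac{\gamma(1-\gamma)}2|\hat\sigma|^2=-\tfrac12|u|^2.$$

Since $v(0,\cdot)=0$, it follows that

$$\hat X_T^\gamma=x^\gamma e^{v(T,y_0)}\,\mathcal E_T(u).\tag{4.2}$$

By Lemma 4.1, $\mathbb E\,\mathcal E_T(u)=1$, so $\mathbb E\hat X_T^\gamma=x^\gamma e^{v(T,y_0)}$.

Now let $\pi\in\mathcal S_T$, and put $w=\Sigma^*\pi-\hat\sigma$. By (2.3) and (4.1),

$$d\log(X^\pi/\hat X)=w\cdot dW-\big(w\cdot u+\tfrac12|w|^2\big)dt.$$

Hence $\mathcal E_T(u)X^\pi_T/\hat X_T=\mathcal E_T(u+w)$. Apply the inequality $z^\gamma\ge1+\gamma(z-1)$ to $z=X_T^\pi/\hat X_T$, and use (4.2):

$$\mathbb E(X_T^\pi)^\gamma\ge x^\gamma e^{v(T,y_0)}\big\{1+\gamma\big(\mathbb E\,\mathcal E_T(u+w)-1\big)\big\}\ge x^\gamma e^{v(T,y_0)}.\qquad∎$$

### 4.2. *The limit $T\to\infty$.*

*Proof of Proposition 2.2.* By Theorem 4.1, $P(\tau)$ converges to a symmetric matrix $\bar P$ such that $R_\gamma(\bar P)=0$ and $\bar F=F_\gamma(\bar P)$ is stable. For symmetric $P_1,P_2$ we have

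$$R_\gamma(P_1)-R_\gamma(P_2)=F_\gamma(P_1)^*(P_1-P_2)+(P_1-P_2)F_\gamma(P_2).\tag{4.3}$$

If $F_1$ and $F_2$ are stable, the linear map $\Delta\mapsto F_1^*\Delta+\Delta F_2$ is invertible, because each of its eigenvalues is the sum of an eigenvalue of $F_1$ and one of $F_2$. So (4.3) proves uniqueness.

The difference $z=q-\bar q$ satisfies $\dot z=F_\gamma(P(\tau))^*z+o(1)$. Let $\Gamma=\int_0^\infty e^{s\bar F}e^{s\bar F^*}ds>0$, so that $\bar F\Gamma+\Gamma\bar F^*=-I$. Since $F_\gamma(P(\tau))\to\bar F$, for large $\tau$ we have

$$\frac d{d\tau}\,z^*\Gamma z\le-\tfrac12|z|^2+o(1).$$

Gronwall's inequality gives $z\to0$. Therefore $\dot h=e_\gamma(P,q)\to\chi(\gamma)$ and $v(T,y_0)/T\to\chi(\gamma)$. Now (2.12) follows from Proposition 2.1. ∎

### 4.3. *Dependence on $\gamma$.*

The implicit function argument below is standard for Riccati equations; see [3].

*Proof of Proposition 2.3.* The expressions (2.8) are analytic for $\gamma<1$. Suppose that $R_{\gamma_0}(P_0)=0$ and that $F_0=F_{\gamma_0}(P_0)$ is stable. By (4.3), the derivative of $R_{\gamma_0}$ at $P_0$ is the map $\Delta\mapsto F_0^*\Delta+\Delta F_0$, which is invertible on symmetric matrices. The implicit function theorem gives an analytic branch of solutions through $(\gamma_0,P_0)$. Near $\gamma_0$, the matrix $F_\gamma$ remains stable along this branch. By uniqueness, the branch coincides with $\bar P(\gamma)$ for $\gamma<0$. Thus $\bar P$ is analytic on $(-\infty,0)$, and by (2.11) so are $\bar q$ and $\chi$.

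If $B$ is stable, the same argument applies at $(\gamma_0,P_0)=(0,0)$, where $F_0=B$. So $\bar P$, $\bar q$ and $\chi$ extend analytically across $0$, and all three vanish there. Differentiate (2.13) at $\gamma=0$. With $\eta=\partial_\gamma\xi_\gamma|_{\gamma=0}$, we obtain

$$\chi'(0)=\mathcal L\eta(y)+\tfrac12|\theta(y)|^2+r\qquad\text{for all }y.$$

The terms quadratic in $y$ give $B^*\bar P'(0)+\bar P'(0)B+\Theta^*\Theta=0$, whose solution is (2.14). Evaluating at $y=-B^{-1}b$, where the drift of $\mathcal L$ vanishes, gives (2.15). ∎

### 4.4. *Bounds uniform in $\gamma$.*

*Proof of Proposition 2.4.* The strategy $\pi=0$ gives $V_T(\gamma)\le x^\gamma e^{\gamma rT}$. Hence $\chi(\gamma)\le\gamma r$.

For the lower bound we compare with the operator $\mathcal L_0f=\mathcal Lf-(\Lambda\theta)\cdot Df$, as is done in [11, Section 3]. It generates an Ornstein–Uhlenbeck process with drift $b-\Lambda\theta_0+Gy$. By (A2), this process has an invariant Gaussian law $\nu$, possibly degenerate, which does not depend on $\gamma$. Itô's formula gives $\int\mathcal L_0f\,d\nu=0$ for every quadratic $f$.

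Since $\mu>-1$ and $|\theta+Jp|=|J(\theta+p)|\le|\theta+p|$, every vector $p$ satisfies

$$\tfrac12|p|^2+\tfrac\mu2|\theta+Jp|^2\ge\tfrac12|p|^2-\tfrac12|\theta+p|^2=-\theta\cdot p-\tfrac12|\theta|^2.$$

Taking $p=\Lambda^*D\xi_\gamma$ in (2.13), we get

$$\chi(\gamma)-\gamma r\ge\mathcal L_0\xi_\gamma-\tfrac12|\theta|^2.$$

Integration against $\nu$ proves the claim with $\kappa=\frac12\int|\theta|^2d\nu$. ∎
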